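\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\og}{\overline{g}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\Eh}{E_{\mathrm{hyp}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Spacetime Penrose Inequality With Suboptimal Constant]
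{A Short Proof of the Spacetime Penrose Inequality With Suboptimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Allen, Bryden, Kazaras, and Khuri
that the mass of a $3$-dimensional asymptotically flat or asymptotically
hyperboloidal initial data set with the dominant energy condition is at
least a universal multiple of the square root of the area needed to enclose
an apparent horizon. Jang's equation is solved only on a compact domain, one
conformal change reduces the problem to an ordinary exterior region, and the
area is estimated with the Euclidean Sobolev inequality. The argument applies
to every weakly trapped boundary, with future and past components allowed
together, and lowers the constant from $10^{18}$ to $10^{8}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Penrose \cite{Penrose} argued from weak cosmic censorship that an isolated
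gravitating system must be at least as massive as the Schwarzschild black
hole with the same horizon area. His conjecture is usually studied through
initial data sets $(M,g,k)$. Here $M$ is a connected orientable $3$-manifold,
$g$ is a smooth complete metric, and $k$ is a smooth symmetric $2$-tensor. We
allow $M$ to have a compact boundary $\Sigma$. The energy and momentum
densities are defined by
\begin{equation}
16\pi\mu=R_g+(\tr_g k)^2-|k|^2,\qquad 8\pi J=\dv_g\big(k-(\tr_g k)g\big),
\end{equation}
and the \emph{dominant energy condition} is $\mu\geq|J|$. The data are
\emph{asymptotically flat} if the complement of a compact set is a finite
union of ends, each with coordinates $x\in\R^3\setminus B_1$ in which
\begin{equation}\label{e:af}
g=\delta+O_2(|x|^{-q}),\qquad k=O_1(|x|^{-1-q}),\qquad \mu,J=O(|x|^{-2-2q})
\end{equation}
for some $q>\frac12$. There is no loss in taking $q<1$. The ADM energy and
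linear momentum of an end are the limits over coordinate spheres
\begin{equation}\label{e:adm}
E=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(g_{ij,j}-g_{jj,i})\nu^i,\qquad
P_i=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}\big(k_{ij}-(\tr_gk)g_{ij}\big)\nu^j,
\end{equation}
and its mass is $m=\sqrt{E^2-|P|^2}$.

A surface $S$ with unit normal $\nu$ and mean curvature $H=\dv_S\nu$ has null
expansions $\theta_\pm=H\pm\tr_Sk$. It is \emph{untrapped} if both are
positive. We call the boundary $\Sigma$ \emph{weakly trapped} if, for the
normal pointing into $M$, each of its components has either $\theta_+\leq0$
everywhere or $\theta_-\leq0$ everywhere. The main example is the part of a
complete data set lying outside an outermost apparent horizon, whose
components are MOTS ($\theta_+=0$) or MITS ($\theta_-=0$). Designate one end.
A closed surface in the interior of $M$ \emph{encloses} $\Sigma$ if it
separates this end from $\Sigma$ and from all other ends. Let $\cA$ be the
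infimum of the areas of such surfaces, which is the same for smooth and for
Lipschitz surfaces. The conjectured inequality is $\cA\leq16\pi m^2$.

For $k=0$ this was proved by Huisken-Ilmanen \cite{HI} when the horizon is
connected, and by Bray \cite{Bray} in general. For arbitrary $k$,
Allen-Bryden-Kazaras-Khuri \cite{ABKK} showed that $\cA\leq\mathcal{C}m^2$
with $\mathcal{C}<10^{18}$, and Ng \cite{Ng} has added electric charge to
their result. The sharp constant was obtained for special classes of data by
Dong \cite{Dong} and Bray-Dolmen-Khuri-Schmidt \cite{BDKS}. A recent preprint
of OpenAI \cite{OA1} gives the sharp inequality when $\theta_+\leq0$ on all of
$\Sigma$, by solving a new coupled elliptic system and then applying the
Riemannian Penrose inequality. Our purpose is to show that the inequality
with a universal constant has a much shorter proof than that of either
\cite{ABKK} or \cite{OA1}.

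\begin{theorem}\label{t:main}
Let $(M,g,k)$ be an asymptotically flat initial data set with weakly trapped
boundary which satisfies the dominant energy condition. Then the designated
end has $E\geq|P|$, and
\begin{equation}
m\geq\sqrt{\frac{\cA}{10^{8}}}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{ABKK}. It applies to every outermost
apparent horizon rather than to a particular one, as anticipated in
\cite[Remark 1.2]{ABKK}, and it needs no extra decay of $\tr_gk$.
\end{remark}

There is a parallel statement for slices which reach null infinity. Let
$\sigma$ be the unit round metric on $S^2$, and let
$b=(1+r^2)^{-1}dr^2+r^2\sigma$ be the hyperbolic metric. The data are
\emph{asymptotically hyperboloidal} if their finitely many ends instead have
coordinates in which
\begin{equation}\label{e:ah}
g=b+\frac{\mathbf{m}}{r}+\eta_g,\qquad k=b+\frac{\mathbf{p}}{r}+\eta_k,
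\end{equation}
where $\mathbf{m},\mathbf{p}$ are smooth symmetric $2$-tensors on $S^2$. We
require that $\eta_g$, its first two covariant derivatives, and the
restriction of $\eta_k$ to the coordinate spheres have $b$-norm $O(r^{-4})$.
For a tensor on $S^2$ this corresponds to $\sigma$-norm $O(r^{-2})$, so these
are the asymptotics of Wang \cite{Wang} used in \cite{ABKK,Sakovich}, with
fewer derivatives. The energy of an end is
\begin{equation}
\Eh=\frac1{16\pi}\int_{S^2}\tr_\sigma(\mathbf{m}+2\mathbf{p})\,dA_\sigma.
\end{equation}
A sharp inequality for hyperboloidal data with $\theta_+\leq0$ on $\Sigma$ is
deduced from \cite{OA1} in \cite{OA2}. The next two results contain
\cite[Theorem 1.3 and Corollary 1.4]{ABKK}.

\begin{theorem}\label{t:hyp}
Let $(M,g,k)$ be an asymptotically hyperboloidal initial data set with weakly
trapped boundary which satisfies the dominant energy condition. Then the
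designated end satisfies
\begin{equation}
\Eh\geq\sqrt{\frac{\cA}{10^{8}}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:hyp}
Let $(M,g)$ be a complete $3$-manifold with $R_g\geq-6$ such that $(M,g,g)$ is
asymptotically hyperboloidal. If the outermost surface with $H=2$ relative to
an end has area $A$, then $\Eh\geq10^{-4}\sqrt{A}$ for that end.
\end{corollary}

The overall plan is that of \cite{ABKK}. One passes to a Jang graph, bounds
the Hessian of a harmonic map to $\R^3$ by the mass, and, following Dong-Song
\cite{DS}, finds a small surface among the level sets of a function which
measures the distance of this map from an isometry. Each step is carried out
differently here. In Section \ref{s:jang} we solve Jang's equation on a large
compact domain and truncate its graph. In Section \ref{s:ends} we attach an
explicit Euclidean end. Linear Dirichlet data produce the mass $m$ directly,
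which removes the density and boost theorems, and zero Dirichlet data remove
the analysis \cite{Sakovich} of Jang's equation in a hyperboloidal end. In
Section \ref{s:area} a conformal change makes the boundary minimal and records
its own gradient in the scalar curvature. The mass inequality of
Bray-Kazaras-Khuri-Stern \cite{BKKS} then applies as it stands, with no
covering spaces and no harmonic functions on cylindrical ends. One use of the
Sobolev inequality replaces the isoperimetric, symmetrization, and capacity
arguments of \cite[Section 4]{ABKK}. Section \ref{s:proof} assembles the
proofs, and Appendix \ref{s:app} contains three computations. Besides standard
elliptic theory, the main results rely only on the classical Theorems
\ref{t:sy} and \ref{t:bkks}, both of which are also used in \cite{ABKK}.

\section{The Truncated Jang Graph}\label{s:jang}

This section produces a compact manifold whose scalar curvature and boundary
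mean curvature have the correct signs up to terms involving a vector field.
Given a metric $\og$, a vector field $X$, and a surface with $\og$-unit normal
$\overline\nu$ and mean curvature $\overline H$, set
\begin{equation}
\cR(X)=R_{\og}+2\dv_{\og}X-2|X|_{\og}^2,\qquad
\cB(X)=\overline H-\og(X,\overline\nu).
\end{equation}
If $\phi$ has compact support and $\overline\nu$ is the inward normal along
the boundary, then integration by parts gives
\begin{equation}\label{e:form}
\begin{split}
Q(\phi)&:=\int\Big(|\nabla\phi|^2+\tfrac12R_{\og}\phi^2\Big)
-\int_{\partial}\overline H\phi^2\\
&=\int\Big(|\nabla\phi+\phi X|^2+\tfrac12\cR(X)\phi^2\Big)
-\int_{\partial}\cB(X)\phi^2,
\end{split}
\end{equation}
where all operations refer to $\og$.

For a function $f$ on an initial data set, let $\og=g+df^2$ and define, using
$g$,
\begin{equation}
\begin{gathered}
W=\sqrt{1+|\nabla f|^2},\qquad v=\frac{\nabla f}{W},\qquad
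h=\frac{\nabla^2f}{W},\qquad p=h-k,\\
\Theta(f)=\tr p-p(v,v),\qquad X_f=p(v)-(\tr p)v.
\end{gathered}
\end{equation}
Jang's equation is $\Theta(f)=0$. We use the Schoen-Yau identity \cite{SY} in
the following form, which holds for every $f$ and is proved in Lemma
\ref{l:identity}:
\begin{equation}\label{e:sy}
R_{\og}+2\dv_{\og}X_f=16\pi(\mu-J(v))+|p|^2-(\tr p)^2.
\end{equation}
Note that $\og^{-1}=g^{-1}-v\otimes v$. When $\Theta(f)=0$, the field $X_f$ is
therefore $\og$-dual to $p(v,\cdot)=d\log W-k(v,\cdot)$, and
$|X_f|^2_{\og}=|p(v)|^2-p(v,v)^2$. In this case \eqref{e:sy} becomes
\begin{equation}\label{e:sy2}
\cR(X_f)=16\pi(\mu-J(v))+|p|_{\og}^2\geq16\pi(\mu-|J|).
\end{equation}

\begin{proposition}\label{p:jang}
Let $(\Omega,g,k)$ be a compact initial data set with $\mu>|J|$ and
$\partial\Omega=\Sigma\sqcup S$. Assume that each component of $\Sigma$ has
$\theta_+<0$ or $\theta_-<0$, that $S$ is connected, and that
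$\cU\subset\Omega\setminus\Sigma$ is a compact collar of $S$ foliated by
untrapped surfaces. All normals point towards $S$, and out of $\Omega$ along
$S$. Given $\varphi\in C^\infty(S)$, there is a smooth compact connected domain
$N_0$ with $\cU\subset N_0\subset\Omega\setminus\Sigma$, carrying a smooth
function $f$ and vector field $X$, such that the following hold for
$\og=g+df^2$.
\begin{enumerate}
\item $\Theta(f)=0$, $f|_S=\varphi$, and $X=X_f$ on $\cU$.
\item $\cR(X)>0$ on $N_0$, and $\cB(X)<0$ on $\partial N_0\setminus S$.
\item If $\varphi=0$, then $\cB(X)\geq\sqrt{H^2-(\tr_Sk)^2}$ on $S$.
\end{enumerate}
\end{proposition}

The existence theory we need is due to Schoen and Yau
\cite[Propositions 2 and 4, Corollary 2]{SY}. For the Dirichlet problem see
\cite[Lemma 2.2]{Eichmair} and \cite{Yau,LY,WY1}, and for further accounts of
the limit see \cite[Section 3]{AEM} and \cite{Metzger}. No energy condition is
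involved.

\begin{theorem}\label{t:sy}
Let $(\widehat\Omega,g,k)$ be a compact initial data set with connected
untrapped boundary $S$, and let $\varphi\in C^\infty(S)$. For small $\tau>0$
there is a solution of $\Theta(f_\tau)=\tau f_\tau$ with
$f_\tau|_S=\varphi$. Along a sequence $\tau\to0$ these converge, on a connected
relatively open set $\Omega_0\supset S$, to a smooth solution of $\Theta(f)=0$
with $f|_S=\varphi$ and with $|d\log W|_{\og}$ bounded. The frontier of
$\Omega_0$ consists of closed surfaces $\Gamma$ on which
$|H|=|\tr_\Gamma k|$. Outside a compact set the graph of $f$ consists of
finitely many ends, each of which converges smoothly as $|f|\to\infty$ to the
cylinder over such a surface.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{p:jang}]
We first force the solution to blow up outside $\Sigma$, in the spirit of
\cite{AM,Eichmair}; a filling is also used in \cite{OA1}. Attach a handlebody
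to each component of $\Sigma$ and extend $(g,k)$ smoothly, to obtain
$\widehat\Omega$. Consider a component with $\theta_+<0$, its handlebody $B$,
and the signed distance $d$ to it, taken positive in $\Omega$. Choose
$c,d_0>0$ so that the level sets of $d$ are smooth and have $\theta_+<-2c$ for
$|d|\leq d_0$. The function $w=K\log(d_0-d)$ satisfies
\begin{equation}
\Theta(w)=\frac{w'}{W}H-\tr_{\{d=\mathrm{const}\}}k+\frac{w''}{W^3}
-\frac{k(\nabla d,\nabla d)}{W^2},
\end{equation}
which tends to $-\theta_+$ uniformly on $\{-d_0\leq d<d_0\}$ as $K\to\infty$.
Fix $K$ so that $\Theta(w)>c$ there. Extend $w$ smoothly to
$V=B\cup\{0\leq d<d_0\}$, and subtract a constant so that $w\leq0$. Let
$\beta\geq0$ be a smooth function supported in the interior of $B$. Replacing
$k$ by $k-\beta g$ increases $\Theta$ by at least $2\beta$, so we can arrange
that $\Theta(w)>c$ on all of $V$.

Since $w\to-\infty$ at $\partial V$, the function $f_\tau-w$ has an interior
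minimum in $V$. At that point $\tau f_\tau=\Theta(f_\tau)\geq\Theta(w)>c$.
Hence $f_\tau\geq w+c/\tau$ on $V$. Components with $\theta_-<0$ are treated
by changing the signs of $f$ and $k$. Thus $|f_\tau|\to\infty$ on $\Sigma$,
and the set $\Omega_0$ of Theorem \ref{t:sy} lies in $\Omega\setminus\Sigma$,
where the data have not been changed. No surface $\Gamma$ meets $\cU$, because
at a point of contact with the outermost leaf it meets we would have
$|H|>|\tr_\Gamma k|$. Therefore $\cU\subset\Omega_0$.

Next we truncate the graph. By \eqref{e:sy2} there is a constant $\kappa>0$
with $\cR(X_f)\geq\kappa$, and $|X_f|_{\og}$ is bounded by Theorem
\ref{t:sy}. Identify an end with $\Gamma\times[t_0,\infty)$, so that $\og$
converges to the product metric. Apply \eqref{e:form} to functions
$\phi_1(x)\phi_2(t)$, first translating $\phi_2$ to infinity and then
stretching it. As in \cite{SY}, this shows that the first eigenvalue $\lambda$
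of $-\Delta_\Gamma+\frac12R_\Gamma$ is at least $\kappa/2$. Let $\psi>0$ be a
first eigenfunction, and set
\begin{equation}
X_\infty=-\nabla^\Gamma\log\psi-\tfrac12\sqrt\kappa\,\partial_t.
\end{equation}
For the product metric $\cR(X_\infty)=2\lambda-\kappa/2\geq\kappa/2$, and
$\cB(X_\infty)=-\frac12\sqrt\kappa$ on cross-sections with normal
$-\partial_t$. For the rest of the paper, fix a smooth
$\chi:\R\to[0,1]$ which equals $1$ near $(-\infty,1]$ and vanishes on
$[2,\infty)$. Cut off the end at $t=2T$, and put
$X=\chi(t/T)X_f+(1-\chi(t/T))X_\infty$. By convexity of $|X|^2$,
\begin{equation}
\cR(X)\geq\chi\cR(X_f)+(1-\chi)\cR(X_\infty)-CT^{-1}\geq\kappa/2-o(1)
\quad\text{as }T\to\infty.
\end{equation}
Doing this in every end, with $T$ large, defines $N_0$ and gives (1) and (2).

Finally, suppose that $\varphi=0$ and let $s=\partial_\nu f$ on $S$. Then
$\overline\nu=\nu/W$, $\overline H=H/W$, and
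$\og(X_f,\overline\nu)=-s\tr_Sp=-s(sH/W-\tr_Sk)$. Hence
$\cB(X)=WH-s\tr_Sk$. Since $W^2-s^2=1$ this proves (3), which is the boundary
inequality of Liu-Yau \cite{LY}.
\end{proof}

The strict inequalities assumed above can be achieved by the usual conformal
perturbation, which is elementary on a compact domain.

\begin{lemma}\label{l:strict}
Let $(M,g,k)$ satisfy the dominant energy condition and have weakly trapped
boundary $\Sigma$. Let $\Omega\subset M$ be a compact connected domain with
$\partial\Omega=\Sigma\sqcup S$ and $S\neq\emptyset$. After an arbitrarily
$C^\infty$-small change of $(g,k)$ on a fixed compact set, $\mu>|J|$ on
$\Omega$ and each component of $\Sigma$ has $\theta_+<0$ or $\theta_-<0$.
\end{lemma}

\begin{proof}
The data $(u^4g,u^2k)$ satisfy
\begin{equation}
\begin{gathered}
u^4(\mu'-|J'|)\geq\mu-|J|-\frac{\Delta u+|k||\nabla u|}{2\pi u},\qquad
u^2\theta'_\pm=\theta_\pm+\frac{4\partial_\nu u}{u}.
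\end{gathered}
\end{equation}
Solve $\Delta s=1$ in $\Omega$ with $\partial_\nu s=1$ on $\Sigma$ and $s=0$ on
$S$. Take $u=1-\eps e^{Ks}$ with $4K>\max_\Omega|k|^2$, where $e^{Ks}$ is
extended to a compactly supported function on $M$. Then $\partial_\nu u<0$ on
$\Sigma$, and on $\Omega$ we have
$\Delta u+|k||\nabla u|=-\eps Ke^{Ks}(1+K|\nabla s|^2-|k||\nabla s|)<0$.
\end{proof}

\section{Mass and the End of the Jang Graph}\label{s:ends}

We now complete $N_0$ by an exactly Euclidean end, in which the mass is
carried by the vector field alone. Adapting a term from \cite{ABKK}, we call
$(N,\og,X)$ a \emph{Jang triple} if it has the following properties.
\begin{enumerate}
\item $(N,\og)$ is a smooth connected orientable $3$-manifold with compact
boundary. Outside a compact set it is isometric to the exterior of a Euclidean
ball, with radial coordinate $\rho$.
\item $X$ is locally Lipschitz, $|X|=O(\rho^{-3/2})$, and the limit
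$\fm=\lim_{\rho\to\infty}\frac1{8\pi}\int_{S_\rho}\langle X,\partial_\rho\rangle$
exists and is finite.
\item $\cR(X)\geq0$ almost everywhere, and $\cB(X)\leq0$ on $\partial N$ for
the inward normal.
\end{enumerate}
Let $\overline{\cA}$ denote the infimum of the $\og$-areas of surfaces
enclosing $\partial N$.

\begin{proposition}\label{p:triple}
Let $(M,g,k)$ have one end and satisfy the hypotheses of Theorem \ref{t:main}
or Theorem \ref{t:hyp}. For any $\eps\in(0,1)$ and $a\in\R^3$ there is a Jang
triple with $\overline{\cA}\geq(1-\eps)\cA$ and
\begin{equation}
\fm\leq\sqrt{1+|a|^2}\,E-a\cdot P+\eps\qquad\text{or}\qquad\fm\leq\Eh+\eps,
\end{equation}
respectively.
\end{proposition}

In both cases we cut $M$ at a radius comparable to a large number $L$, and
constants will be independent of $L$. Errors which are quadratic in the
decaying quantities are removed as follows.

\begin{lemma}\label{l:absorb}
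Let $\frac12<q\leq1$ and $C_0>0$. On the region $\{\rho\geq L\}$ of a Euclidean
space $(\R^3,G)$, suppose that $\frac12G\leq\og\leq2G$, that $\og=G$ near
infinity, and that
\begin{equation}\label{e:errors}
|X|\leq C_0\rho^{-1-q},\qquad\cR(X)\geq-C_0\rho^{-2-2q}.
\end{equation}
If $L$ is large in terms of $q$ and $C_0$, there is a smooth field
$Y=O(\rho^{-2})$, vanishing at $\rho=L$ and with flux $O(L^{1-2q})$ at
infinity, such that $\cR(X+Y)>0$.
\end{lemma}

\begin{proof}
Let $j=dV_{\og}/dV_G\leq3$, and set
$Y=3C_0\,j^{-1}\rho^{-2}\big(\int_L^\rho s^{-2q}ds\big)\partial_\rho$. Then
$2\dv_{\og}Y\geq2C_0\rho^{-2-2q}$ and
$|Y|\leq CL^{1-2q}\rho^{-2}\leq CL^{-q}\rho^{-1-q}$. It follows that
$\cR(X+Y)\geq(C_0-CL^{-q})\rho^{-2-2q}$.
\end{proof}

\subsection{Asymptotically flat ends}
Linear boundary values for Jang's equation were used by Wang-Yau
\cite{WY1,WY2} to recover the ADM energy-momentum from their quasi-local
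energy, and we use them for the same purpose.

\begin{proof}[Proof of Proposition \ref{p:triple}, asymptotically flat case]
Set
\begin{equation}\label{e:tilt}
\ell=a\cdot x,\qquad G=\delta+d\ell^2,\qquad\rho=|x|_G,\qquad
W_0=\sqrt{1+|a|^2}.
\end{equation}
The ellipsoids $\{\rho=\mathrm{const}\}$ are untrapped for $\rho\geq\rho_0$,
where $\rho_0$ is fixed and large enough for Lemma \ref{l:barrier}. Let
$\Omega$ be the compact region bounded by $\Sigma$ and $S=\{\rho=4L\}$. Apply
Lemma \ref{l:strict}, with a perturbation so small that \eqref{e:af} holds with
constants independent of $L$. This does not alter $E$ or $P$. Then apply
Proposition \ref{p:jang} with $\varphi=\ell$ and
$\cU=\{\rho_0\leq\rho\leq4L\}$. Lemma \ref{l:barrier} gives
$|f-\ell|\leq CL^{1-q}$ on $\cU$.

Rescale the shell $\{L/2\leq\rho\leq3L\}$ to unit size. The rescaled data are
$O(L^{-q})$-close to $(\delta,0)$ in $C^2\times C^1$, and the rescaled solution
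is within $O(L^{-q})$ of $\ell$. The interior gradient estimate
\cite[Lemma 2.1]{Eichmair} bounds the gradient of a solution of Jang's
equation in terms of its oscillation and these norms. The H\"older gradient
estimate \cite[Chapter 13]{GT} follows, and we may apply the Schauder estimate
to the rescaled form of
$\og^{ij}\partial_i\partial_j(f-\ell)=\og^{ij}(\Gamma_{ij}^l\partial_lf+Wk_{ij})$.
The result is
\begin{equation}
|\partial^j(f-\ell)|\leq CL^{1-q-j}\quad\text{on }\{L\leq\rho\leq2L\},\qquad
j=0,1,2.
\end{equation}

We keep $(\og,X)$ on $N_0\cap\{\rho\leq L\}$, with the compact core included,
and redefine it on $\{\rho\geq L\}$ in two steps. First let
$\hat f=\ell+\chi(\rho/L)(f-\ell)$ and $\hat g=g+d\hat f^2$. The tensor $p$ of
$\hat f$ is $O(\rho^{-1-q})$, so \eqref{e:af} and \eqref{e:sy} yield
\begin{equation}\label{e:quad}
X_{\hat f}=O(\rho^{-1-q}),\qquad
R_{\hat g}+2\dv_{\hat g}X_{\hat f}=O(\rho^{-2-2q}).
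\end{equation}
For $\rho\geq2L$ we have $\hat g=G+e$, where $e=g-\delta$. Write
$(\cD e)^i=G^{il}G^{jn}(e_{lj,n}-e_{jn,l})$. For any tensor
$e'=O_2(\rho^{-q})$ and any field $Z=O(\rho^{-1-q})$,
\begin{equation}\label{e:lin}
R_{G+e'}+2\dv_{G+e'}Z=\partial_i(\cD e'+2Z)^i+O(\rho^{-2-2q}).
\end{equation}
As the second step, put $e'=\chi(\rho/2L)e$, and define $(\og,X)$ to be
$(\hat g,X_{\hat f})$ on $\{L\leq\rho\leq2L\}$ and
\begin{equation}
\og=G+e',\qquad X=X_{\hat f}+\tfrac12\cD(e-e')\qquad\text{on }\{\rho\geq2L\}.
\end{equation}
Since $\cD e'+2X=\cD e+2X_{\hat f}$, equation \eqref{e:lin} shows that
$(\og,X)$ also satisfies \eqref{e:quad}, and hence \eqref{e:errors}. Moreover
$\og=G$ for $\rho\geq4L$. Adding the field of Lemma \ref{l:absorb}, extended by
zero, we obtain a Jang triple on $N=N_0\cup\{\rho\geq4L\}\subset M$. A surface
enclosing $\partial N$ also encloses $\Sigma$, and $\og\geq(1-CL^{-q})g$. This
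gives the area bound.

It remains to find the flux of $X$. Let $v=a/W_0$, so that
$G^{ij}=\delta^{ij}-v^iv^j$, and let an index $v$ denote contraction with this
vector. For $\rho\geq4L$ we have
$2h_{ij}=e_{ij,v}-e_{iv,j}-e_{jv,i}+O(\rho^{-1-2q})$. Up to errors of the same
order,
\begin{align*}
2X_{\hat f}^i&=-e_{vv,i}+(2e_{jv,j}-e_{jj,v})v^i-2(k_{iv}-k_{jj}v^i),\\
(\cD e)^i&=e_{ij,j}-e_{jj,i}-e_{iv,v}+e_{vv,i}-(e_{jv,j}-e_{jj,v})v^i,
\end{align*}
and therefore
\begin{equation}
2X^i=(e_{ij,j}-e_{jj,i})-2(k_{iv}-k_{jj}v^i)
+\partial_j(v^ie_{jv}-v^je_{iv})+O(\rho^{-1-2q}).
\end{equation}
The third term is a curl and has no flux. Since $\partial_iX^i$ is integrable
by \eqref{e:quad}, the flux may be computed on the spheres
$\{|x|=\mathrm{const}\}$. From \eqref{e:adm} and $dV_G=W_0\,dx$ we conclude
that $\fm=W_0(E-v\cdot P)+O(L^{1-2q})$. Now take $L$ large.
\end{proof}

\subsection{Asymptotically hyperboloidal ends}
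Here we discard the end and attach a new one, as Shi-Tam \cite{ST} and Liu-Yau
\cite{LY} do in their work on quasi-local mass. Because a vector field is
available, the new end can be written down explicitly.

\begin{proof}[Proof of Proposition \ref{p:triple}, asymptotically
hyperboloidal case]
Let $\Omega$ be the compact region bounded by $\Sigma$ and $S=\{r=L\}$, and let
$\gamma$ be the metric of $S$. By \eqref{e:ah}, the tensor
$e=L^{-2}\gamma-\sigma$ is $O(L^{-2})$ in $C^2(S^2)$, and
\begin{equation}
\begin{split}
H&=2\sqrt{1+L^{-2}}-\tfrac32L^{-3}\tr_\sigma\mathbf{m}+O(L^{-4}),\\
\tr_Sk&=2+L^{-3}\tr_\sigma(\mathbf{p}-\mathbf{m})+O(L^{-4}).
\end{split}
\end{equation}
Thus $S$ is untrapped. With $\alpha=\frac12\tr_\sigma(\mathbf{m}+2\mathbf{p})$,
whose integral over $S^2$ is $8\pi\Eh$, we have
\begin{equation}\label{e:norm}
\sqrt{H^2-(\tr_Sk)^2}=2L^{-1}-\alpha L^{-2}+O(L^{-3}).
\end{equation}
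Apply Lemma \ref{l:strict}, with a perturbation small enough to preserve these
estimates, and then Proposition \ref{p:jang} with $\varphi=0$ and a thin collar
$\cU$. The metric induced on $S$ by $\og$ is $\gamma$.

On $[L,\infty)\times S^2$ define
\begin{equation}
\og^+=d\rho^2+\rho^2\big(\sigma+\chi(\rho/L)e\big),\qquad
X^+=(\alpha+L^{-1/2})\rho^{-2}\partial_\rho.
\end{equation}
This metric induces $\gamma$ on the boundary, is Euclidean for $\rho\geq2L$,
and has scalar curvature $O(\rho^{-4})$. The spheres have mean curvature
$2\rho^{-1}+O(\rho^{-3})$, so $\dv X^+=O(\rho^{-5})$. Lemma \ref{l:absorb} with
$q=1$ now provides $Y$ with $\cR(X^++Y)>0$. At $\rho=L$,
\begin{equation}
\cB(X^++Y)=2L^{-1}-\alpha L^{-2}-L^{-5/2}.
\end{equation}
By \eqref{e:norm} and Proposition \ref{p:jang}(3), this is less than the value
of $\cB(X)$ on the inner side when $L$ is large. Lemma \ref{l:glue} therefore
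joins the two pieces into a Jang triple, and $\fm=\Eh+O(L^{-1/2})$.

To compare areas, embed $N$ in $M$ by the identity on $N_0$ and by
$(\rho,\omega)\mapsto(L+\eps'(1-L/\rho),\omega)$ on the new end. If $\eps'$ and
the gluing region are small, this map is $(1+CL^{-2})$-Lipschitz from $\og$ to
$g$. It takes surfaces enclosing $\partial N$ to surfaces enclosing $\Sigma$,
so $\overline{\cA}\geq(1-\eps)\cA$ for large $L$.
\end{proof}

\section{A Universal Area Inequality}\label{s:area}

The initial data play no further role. This section proves the following
statement about Jang triples.

\begin{theorem}\label{t:area}
Every Jang triple satisfies $\fm\geq10^{-4}\sqrt{\overline{\cA}}$.
\end{theorem}

We begin with a conformal change. It differs from the one in \cite{SY} in that
the new scalar curvature is not zero, but measures the variation of the
conformal factor. Wang-Zhang \cite{WZ} make related use of positive terms left
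in the scalar curvature by a conformal change.

\begin{lemma}\label{l:conformal}
Given a Jang triple, there is a smooth function $\phi>0$, tending to $1$ at
infinity, such that $\tg=\phi\,\og$ is asymptotically flat, has minimal
boundary, has ADM mass $\widetilde m\leq\fm$, and satisfies
\begin{equation}\label{e:scalar}
R_{\tg}=\tfrac32|d\log\phi|^2_{\tg}.
\end{equation}
\end{lemma}

\begin{proof}
We solve the Euler-Lagrange problem of the form $Q$ in \eqref{e:form},
\begin{equation}\label{e:bvp}
\Delta_{\og}\phi=\tfrac12R_{\og}\phi\quad\text{in }N,\qquad
\partial_{\overline\nu}\phi+\overline H\phi=0\quad\text{on }\partial N,\qquad
\phi\to1.
\end{equation}
Keeping the boundary term at infinity in \eqref{e:form}, we find that any
locally Lipschitz function with $\phi=c+O_1(\rho^{-1})$, where $c$ is a
constant, satisfies
\begin{equation}\label{e:lower}
Q(\phi)+8\pi c^2\fm\geq\int_N|\nabla\phi+\phi X|^2.
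\end{equation}
In particular, if $c=0$ and $Q(\phi)=0$ then $\nabla\phi=-\phi X$. Since $|X|$
is integrable along rays and $\phi\to0$, this forces $\phi\equiv0$.

Now $R_{\og}$ has compact support. On the completion of $C_c^\infty(N)$ in the
norm $\|\nabla\cdot\|_{L^2}$, the form $Q$ is thus a compact perturbation of
the squared norm. An element of its kernel is harmonic near infinity and
$O_1(\rho^{-1})$, so it vanishes by the previous paragraph. The Fredholm
alternative gives a solution of \eqref{e:bvp}, which near infinity is a
harmonic function $1+A\rho^{-1}+O_2(\rho^{-2})$. Testing the equation with the
compactly supported function $\min(\phi,0)$ gives $Q(\min(\phi,0))=0$. Hence
$\phi\geq0$, and then $\phi>0$ by the strong maximum principle and the Hopf
lemma.

The conformal transformation laws
\begin{equation}
\phi R_{\tg}=R_{\og}-2\frac{\Delta_{\og}\phi}{\phi}
+\frac32|d\log\phi|_{\og}^2,\qquad
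\sqrt\phi\,\widetilde H=\overline H+\frac{\partial_{\overline\nu}\phi}{\phi}
\end{equation}
give \eqref{e:scalar} and $\widetilde H=0$. Finally $\widetilde m=A/2$, while
integration by parts gives $Q(\phi)=-4\pi A$. Thus $\widetilde m\leq\fm$ by
\eqref{e:lower}.
\end{proof}

An asymptotically flat $3$-manifold with one end and compact minimal boundary
has an \emph{exterior region} $N_{\mathrm{ext}}$, the part lying outside all
closed minimal surfaces. It contains the end and has smooth compact minimal
boundary \cite[Lemma 4.1]{HI}. The next result is
\cite[Theorem 1.2 and Section 3.2]{BKKS}. It is stated there for manifolds
without boundary, but filling in a minimal boundary does not change
$N_{\mathrm{ext}}$.

\begin{theorem}\label{t:bkks}
Let $(N,\tg)$ be such a manifold, with integrable scalar curvature, mass
$\widetilde m$, and asymptotically flat coordinates $x^i$. There are harmonic
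functions $u^1,u^2,u^3$ on $N_{\mathrm{ext}}$ with vanishing normal derivative
on $\partial N_{\mathrm{ext}}$ and with $du^i-dx^i\to0$ at infinity. Each
satisfies
\begin{equation}\label{e:bkks}
\int_{N_{\mathrm{ext}}}\left(\frac{|\nabla^2u^i|^2}{|\nabla u^i|}
+R_{\tg}|\nabla u^i|\right)dV\leq16\pi\widetilde m.
\end{equation}
\end{theorem}

Dong-Song \cite{DS} observed that the Euclidean isoperimetric inequality can be
transferred through $U=(u^1,u^2,u^3)$, even though this map need not be
injective. We transfer the Sobolev inequality instead.

\begin{lemma}\label{l:sobolev}
Let $\mathcal{O}$ be a Riemannian $3$-manifold without boundary, and let
$U:\mathcal{O}\to\R^3$ be a smooth map such that the singular values
$\lambda_1\leq\lambda_2\leq\lambda_3$ of $dU$ lie in $[\frac12,\frac32]$. Every
compactly supported Lipschitz function $w$ on $\mathcal{O}$ satisfies
\begin{equation}
\int_{\mathcal{O}}w^6\leq\frac{432}{\pi^4}
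\left(\int_{\mathcal{O}}|\nabla w|^2\right)^3.
\end{equation}
\end{lemma}

\begin{proof}
Define $w_*(y)=\big(\sum_{U(x)=y}w(x)^2\big)^{1/2}$ on $\R^3$. Because $U$ is a
local diffeomorphism and $w$ has compact support, near any point $w_*$ is the
Euclidean norm of a finite list of functions $w\circ U_j^{-1}$, where the
$U_j^{-1}$ are local inverses. So $w_*$ is Lipschitz with compact support, and
almost everywhere
\begin{equation}
w_*^6\geq\sum_{U(x)=y}w^6,\qquad
|\nabla w_*|^2\leq\sum_{U(x)=y}\lambda_1^{-2}|\nabla w|^2.
\end{equation}
Since $\lambda_1\lambda_2\lambda_3\geq\frac18$ and
$\lambda_2\lambda_3/\lambda_1\leq\frac92$, the area formula gives
$\int w^6\leq8\int w_*^6$ and $\int|\nabla w_*|^2\leq\frac92\int|\nabla w|^2$.
Now apply the Sobolev inequality
$\int w_*^6\leq\frac{16}{27\pi^4}\big(\int|\nabla w_*|^2\big)^3$ in $\R^3$
\cite{Talenti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:area}]
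Apply Theorem \ref{t:bkks} to the metric $\tg$ of Lemma \ref{l:conformal}, and
note that $0\leq\widetilde m\leq\fm$. Unless indicated otherwise, all
operations refer to $\tg$. Let $\psi=1/\phi$, so that $\og=\psi\tg$, and let
$\lambda_j$ be the singular values of $dU$. Consider the locally Lipschitz
function
\begin{equation}
F=\max\big\{|\lambda_1-1|,\ |\lambda_3-1|,\ |\psi-1|\big\}
\end{equation}
on $N_{\mathrm{ext}}$. It tends to $0$ at infinity. On
$\partial N_{\mathrm{ext}}$ we have $F\geq1$, because $dU$ annihilates the
normal vector.

On $\mathcal{O}=\{F<\frac12\}$ the quantities $\lambda_j$, $|\nabla u^i|$, and
$\psi$ all lie in $(\frac12,\frac32)$. Singular values are $1$-Lipschitz
functions of a matrix, so
\begin{equation}
|\nabla\lambda_j|^2\leq\sum_i|\nabla^2u^i|^2
\leq\frac32\sum_i\frac{|\nabla^2u^i|^2}{|\nabla u^i|}.
\end{equation}
Also, by \eqref{e:scalar},
\begin{equation}
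|\nabla\psi|^2\leq\frac94|\nabla\log\phi|^2=\frac32R_{\tg}
\leq R_{\tg}\sum_i|\nabla u^i|.
\end{equation}
Summing \eqref{e:bkks} over $i$, we obtain
\begin{equation}\label{e:D}
D:=\int_{\mathcal{O}}|\nabla F|^2\leq72\pi\widetilde m.
\end{equation}

Let $\eta\geq0$ be a $1$-Lipschitz function with compact support in
$(0,\frac12)$, and suppose that $I=\int\eta^3>0$. The function
$\zeta=I^{-1}\int_0^F\eta^3$ vanishes near infinity and equals $1$ near
$\partial N_{\mathrm{ext}}$. Extend it by $1$ to the rest of $N$. The regular
level sets of smooth approximations of $\zeta$ enclose $\partial N$, so the
coarea formula gives
$\overline{\cA}\leq\int|d\zeta|_{\og}\,dV_{\og}=\int\psi|\nabla\zeta|\,dV$.
Since $\eta(F)$ has compact support in $\mathcal{O}$, the Cauchy-Schwarz
inequality and Lemma \ref{l:sobolev} yield
\begin{equation}
I\,\overline{\cA}\leq\frac32\int_{\mathcal{O}}\eta(F)^3|\nabla F|
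\leq\frac32\left(\int_{\mathcal{O}}\eta(F)^6\right)^{1/2}D^{1/2}
\leq\frac{3\sqrt{432}}{2\pi^2}D^2.
\end{equation}
Let $\eta$ approach $\min(t,\frac12-t)$ on $(0,\frac12)$, so that $I\to1/512$.
By \eqref{e:D},
\begin{equation}
\overline{\cA}\leq768\sqrt{432}\cdot72^2\,\widetilde m^2\leq10^8\,\fm^2.
\qedhere
\end{equation}
\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:hyp}]
Cut off each nondesignated end at a large coordinate sphere. For the normal
pointing into the remaining region these spheres have $\theta_\pm<0$, and
adding them to $\Sigma$ does not decrease $\cA$. We may therefore assume that
$M$ has one end. Combine Proposition \ref{p:triple} with Theorem \ref{t:area},
and let $\eps\to0$. In the hyperboloidal case this gives
$\Eh\geq10^{-4}\sqrt{\cA}$. In the asymptotically flat case it gives
\begin{equation}
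\sqrt{1+|a|^2}\,E-a\cdot P\geq10^{-4}\sqrt{\cA}\qquad\text{for all }a\in\R^3.
\end{equation}
Letting $|a|\to\infty$ shows that $E\geq|P|$. The infimum of the left-hand side
over $a$ is then $\sqrt{E^2-|P|^2}=m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hyp}]
With $k=g$ the dominant energy condition holds, and the outermost surface
$\Sigma$ with $H=2$ has $\theta_-=0$. Theorem \ref{t:hyp} applies to its
exterior, and it remains to see that $\cA\geq A$. We argue as in \cite{ABKK}.
Among surfaces enclosing $\Sigma$ and lying inside a large coordinate sphere,
minimize the area minus twice the volume enclosed outside $\Sigma$. The sphere
has $H>2$, so it and $\Sigma$ are barriers, and a minimizer is a smooth surface
with $H=2$. As $\Sigma$ is outermost, it is the minimizer. Hence every
enclosing surface has area at least $A$.
\end{proof}

\appendix

\section{Companion to Sections \ref{s:jang} and \ref{s:ends}}\label{s:app}

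We record here the three computations which were postponed above.

\begin{lemma}\label{l:identity}
Identity \eqref{e:sy} holds for every smooth function $f$.
\end{lemma}

\begin{proof}
Let $\hat k=k-(\tr k)g$. Then $\dv_{\og}X_f=W^{-1}\dv_g(WX_f)$, where
$WX_f=(\nabla^2f-(\Delta f)g)(v)-\hat k(\nabla f)$. Since
$\dv_g(\nabla^2f-(\Delta f)g)=\Ric(\nabla f,\cdot)$ and
$\nabla_iv_j=h_{ij}-h(v)_iv_j$, we find
\begin{equation*}
\dv_{\og}X_f=\Ric(v,v)+|h|^2-(\tr h)^2-|h(v)|^2+h(v,v)\tr h
-8\pi J(v)-\langle\hat k,h\rangle.
\end{equation*}
The Gauss equation for the graph of $f$ in $(M\times\R,g+dt^2)$ reads
\begin{equation*}
R_{\og}=R_g-2\Ric(v,v)+(\tr h)^2-2h(v,v)\tr h-|h|^2+2|h(v)|^2.
\end{equation*}
Thus
$R_{\og}+2\dv_{\og}X_f=R_g+|h|^2-(\tr h)^2-2\langle\hat k,h\rangle-16\pi J(v)$.
Substituting $R_g=16\pi\mu+|k|^2-(\tr k)^2$ gives \eqref{e:sy}.
\end{proof}

The next lemma adapts the barriers of \cite{SY}, which have a vertical tangent
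along their inner boundary, to a plane of arbitrary slope. We use the notation
\eqref{e:tilt}.

\begin{lemma}\label{l:barrier}
Assume \eqref{e:af} with $q<1$. For every sufficiently large $\rho_0$ there is
a constant $C$, independent of $L$, with the following property. If $f$ is a
smooth solution of $\Theta(f)=0$ on $\{\rho_0\leq\rho\leq4L\}$ and $f=\ell$ at
$\rho=4L$, then $|f-\ell|\leq CL^{1-q}$.
\end{lemma}

\begin{proof}
Let $\vartheta=|d\ell|_G<1$ and
$\omega(y)=\max(1-\vartheta y,0)^2+(1-\vartheta^2)y^2$. Define $\beta(\rho)>0$
for $\rho>\rho_0$ by
\begin{equation}
\log\frac{\rho}{\rho_0}=\int_\beta^\infty\frac{dy}{qy\,\omega(y)},
\qquad\text{so that}\qquad\rho\beta'=-q\beta\,\omega(\beta).
\end{equation}
As a function of $s=\rho/\rho_0$, $\beta$ is comparable to $(s-1)^{-1/2}$ near
$s=1$ and to $s^{-q}$ near infinity. In particular
$\beta\geq c(\rho_0/\rho)^q$ with $c>0$ independent of $\rho_0$, and the
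function $F=\ell+\int_\rho^{4L}\beta$ satisfies $0\leq F-\ell\leq CL^{1-q}$.
Its coordinate Hessian is
\begin{equation}\label{e:hess}
\partial^2F=\frac\beta\rho\Big(q\,\omega(\beta)\,d\rho^2-(G-d\rho^2)\Big),
\end{equation}
where $d\rho^2$ and $G-d\rho^2$ are nonnegative forms.

The metric $\overline\delta=\delta+dF^2=G-2\beta\,d\ell\,d\rho+\beta^2d\rho^2$
agrees with $G$ on the level sets of $\rho$. Therefore
$\tr_{\overline\delta}(G-d\rho^2)\geq2$, and a Schur complement gives
\begin{equation}
|d\rho|_{\overline\delta}^{-2}
=(1-\beta\,\partial_\rho\ell)^2+(1-\vartheta^2)\beta^2\geq\omega(\beta).
\end{equation}
Replacing $\overline\delta$ by $g+dF^2$ changes the trace of a nonnegative form
by a factor $1+O(\rho^{-q})$. The terms of $W\Theta(F)$ involving $k$ and the
Christoffel symbols are $O(\rho^{-1-q}(1+\beta))$. By \eqref{e:hess}, for large
$\rho_0$,
\begin{equation}
W\Theta(F)\leq(q-2+C\rho^{-q})\frac\beta\rho+C\rho^{-1-q}(1+\beta)
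\leq\Big(C-\frac c2\rho_0^q\Big)\rho^{-1-q}<0,
\end{equation}
where the constants in this line do not depend on $\rho_0$. So $f-F$ has no
interior maximum. Nor does it have a maximum at $\rho=\rho_0$, where
$\partial_\rho F=-\infty$. Hence $f\leq F$. The lower bound follows on changing
the signs of $f$, $\ell$, and $k$.
\end{proof}

The last lemma is a version of Miao's smoothing of corners \cite{Miao}. Since
the inequalities are strict, no conformal correction is needed.

\begin{lemma}\label{l:glue}
Let $(N^\pm,\og^\pm,X^\pm)$ be smooth and have a common closed boundary
component $S$, on which the induced metrics agree. Suppose that
$\cR(X^\pm)>0$, and that $\cB(X^-)>\cB(X^+)$ on $S$ for the normal pointing
into $N^+$. Then there is a smooth pair $(\og,X)$ on $N^-\cup_SN^+$ with
$\cR(X)>0$. It can be chosen to agree with the given pairs outside any
neighborhood of $S$, and with $\og$ arbitrarily $C^0$-close to $\og^\pm$.
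\end{lemma}

\begin{proof}
Join the Fermi coordinates of the two sides, so that
$\og^\pm=dt^2+\gamma_t^\pm$, and extend the outer pair smoothly to small $t<0$.
Near $S$ a pair is determined by the metrics $\gamma_t$, the tangential part
$X^\top$, and the values $\cB=H_t-dt(X)$ on the level sets. In view of
$R=R_{\gamma_t}-2\partial_tH_t-H_t^2-|\frac12\partial_t\gamma_t|^2$, we have
\begin{equation}
\cR=-2\partial_t\cB+\mathcal{P},
\end{equation}
where $\mathcal{P}$ is a smooth function of $\partial_t\gamma_t$, $\cB$, and
the tangential $2$-jets of $\gamma_t$ and $X^\top$.

Choose a smooth $\zeta$ which equals $0$ on $(-\infty,-1]$, equals $1$ on
$[0,\infty)$, and has $\zeta'>0$ in between. Interpolate
$(\gamma_t,X^\top,\cB)$ linearly from the inner to the outer values with weight
$\zeta(t/\eps)$. Since $\gamma_t^+-\gamma_t^-=O(|t|)$, on $-\eps\leq t\leq0$ we
obtain
\begin{equation}
\cR=(1-\zeta)\cR^-+\zeta\cR^++\frac{2\zeta'}{\eps}(\cB^--\cB^+)
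+O\big(\zeta'+\zeta(1-\zeta)\big),
\end{equation}
uniformly in $\eps$. For small $\eps$, half of the third term absorbs the error
$O(\zeta')$. Where $\zeta(1-\zeta)$ is below a fixed small threshold, the first
two terms absorb the remaining error. Elsewhere $\zeta'$ has a positive lower
bound, and the other half of the third term does so.
\end{proof}

\end{document}
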